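\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Do thin-sandwich trumpets exist?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal Schwarzschild trumpet provides time-independent puncture data for one black hole at rest. Its natural counterpart for moving black holes is a trumpet solution of the extended conformal thin-sandwich equations, but a numerical search found none, and it has been suggested that they do not exist. We prove that they do exist, for any number of widely separated black holes with arbitrary masses and small momenta and spins. The lapse is positive everywhere and nothing is excised. The family contains binaries in quasi-circular orbit, which satisfy an exact first law and approach Kepler's law at large separation.
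\end{abstract}

\section{Introduction}

In a moving-puncture evolution \cite{Campanelli,Baker} each wormhole of the initial data turns into a ``trumpet'', a slice that ends on an infinitely long cylinder inside the horizon \cite{HannamPRL}. Hannam {\it et al} \cite{Where} found that, for 1+log slicing without advection, a Schwarzschild puncture settles on the limiting maximal slice of Estabrook {\it et al} \cite{Estabrook}. They turned this slice into time-independent puncture data, now known analytically \cite{Naculich}, and proposed looking for binary data of the same kind, with as little initial gauge motion as quasi-equilibrium thin-sandwich data.

Part of this programme has been carried out. Trumpets with Bowen--York extrinsic curvature \cite{BowenYork} have been computed \cite{BYtrumpet,Immerman}, and existence theorems are available for them \cite{Gabach,Waxenegger}. These solve the constraints, but supply no equilibrium lapse and shift. There are analytic trumpet slices of a single Kerr black hole \cite{Dennison}, and boosted Schwarzschild trumpets whose superposition solves the constraints approximately \cite{Slinker}.

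The standard way to obtain the data and a quasi-equilibrium gauge together is to solve the extended conformal thin-sandwich (XCTS) equations \cite{York99,PY03}. This is normally done with excision \cite{CookPfeiffer}, since wormhole punctures cannot be in equilibrium with a positive lapse \cite{HECB}. In the work closest to ours, Baumgarte \cite{Baumgarte} observed that trumpets escape this obstruction, and computed a boosted trumpet with the densitized lapse prescribed by hand. When he included the lapse equation he found no convergent solution, even for very small momentum. He suspected that none exists, and left the question open. One difficulty is that the XCTS system has no maximum principle, and its linearization can have a kernel \cite{PY05,BOP,Walsh}.

Are there, then, XCTS trumpets that move or spin? Can there be several of them? Can two be placed in orbit? We will show that the answer to each question is yes. Section 2 proves that the XCTS equations, linearized about the Schwarzschild trumpet, are uniquely solvable once the right quantities are left free at the puncture. Section 3 uses this to construct data for $N$ black holes (Theorem~1), and Section 4 finds quasi-circular binaries among them (Theorem~2). All of the results are analytic.

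\section{Thin-sandwich punctures and the Schwarzschild trumpet}

We consider conformally flat, maximal vacuum data, $\gamma_{ij}=\psi^4\delta_{ij}$ and $K_{ij}=\psi^{-2}A_{ij}$, with lapse $\alpha$ and shift $\beta$. Operators and contractions are flat unless marked by $\gamma$. Put $W=\alpha\psi$ and $(L\beta)_{ij}=\partial_i\beta_j+\partial_j\beta_i-\frac23\delta_{ij}\dv\beta$. The XCTS equations are
\begin{equation}
\Delta\psi=-\tfrac18\psi^{-7}|A|^2,\qquad
\Delta W=\tfrac78W\psi^{-8}|A|^2,\qquad
\dv A=0,\qquad A=\frac{\psi^7}{2W}L\beta. \label{xcts}
\end{equation}
They say that the constraints hold, and that the conformal metric and the mean curvature $K$ have zero time derivative. In the gauge of \cite{Where}, which is $\partial_t\alpha=-2\alpha K$ with a $\tilde\Gamma$-driver started from rest, the first two time derivatives of $\alpha$ and $\beta$ therefore vanish initially.

Let the punctures be $c_1,\dots,c_N$, with least separation $d$ (and $d=\infty$ if $N=1$). Write $r_a=|x-c_a|$ and $r=\min_ar_a$, and near $c_a$ write $y=x-c_a=rn$. Each puncture carries seven charges,
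\begin{equation}
P_a=\frac1{8\pi}\oint An\,dS,\qquad
S_a=\frac1{8\pi}\oint y\times An\,dS,\qquad
C_a=-\frac1{8\pi}\oint y\cdot An\,dS. \label{charges}
\end{equation}
The first two are the momentum and the spin. We evaluate the integrals on $r_a=1$, although for a solution the radius is immaterial.

The Schwarzschild trumpet of mass $m$ has $P=S=0$ and $C=3\sqrt3m^2/4$. In terms of the areal radius $R=\psi^2r>R_0=3m/2$ it is given by \cite{Where,Naculich}
\begin{equation}
r\frac{dR}{dr}=\alpha R,\qquad
\alpha^2=1-\frac{2m}R+\frac{C^2}{R^4},\qquad
\beta=\frac{C}{R^3}\,y,\qquad
A_{ij}=\frac C{r^3}(\delta_{ij}-3n_in_j). \label{trumpet}
\end{equation}
The lapse is analytic in $R$, with a simple zero at $R_0$, and $R-R_0$ vanishes like $r^{\sqrt2}$. Since $R_0^4=3C^2$, the squared norm of the extrinsic curvature is
\begin{equation}
V=\frac{2R_0^4}{R^6}\le\frac2{R^2},\qquad\mbox{and}\qquad\Delta_\gamma\alpha=V\alpha. \label{V}
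\end{equation}

\subsection{Conditions at the punctures}

In (\ref{xcts}) we divide by a lapse that vanishes at the puncture. The shift must therefore be very close to a conformal Killing vector there. Also, the power of $r$ with which the lapse vanishes may change from one solution to another. We treat both this vector and this power as unknowns.

Fix a smooth cutoff $0\le\eta\le1$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$, and write
\begin{equation}
\psi=e^\phi,\qquad\alpha=e^f,\qquad\beta=\sum_a\eta(r_a)\xi_a+\alpha b, \label{ansatz}
\end{equation}
where each $\xi_a$ belongs to the ten-dimensional space of flat conformal Killing vectors. Near each puncture we require
\begin{equation}
\phi=-\tfrac12\ln r+\bar\phi_a(n)+O(r^{1/4}),\quad
f=\nu_a\ln r+\bar f_a(n)+O(r^{1/4}),\quad
b/r=\bar b_a(n)+O(r^{1/4}). \label{ends}
\end{equation}
The metric then tends to the cylinder $e^{4\bar\phi_a}(ds^2+d\Omega^2)$, with $s=\ln r$. For $r\ge1$ we require $\phi,f,b=O(r^{-\tau})$, where $0<\tau<1$ is fixed. The $\nu_a$ will be near $\sqrt2$. Because $\xi_a$ is a polynomial of degree at most two and $\alpha b=O(r^{1+\nu_a})$, the splitting (\ref{ansatz}) is unique.

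Bounds $O(r^p)$ are understood in scale-invariant H\"older norms on balls of radius $r/2$, in $C^{2,1/2}$ for the unknowns and $C^{0,1/2}$ for sources. We write $U=(\phi,f,b,\xi_a)$. Differences of two such $U$ form a Banach space $X$. Its norm is the sum of the weighted norms of the remainders, the $C^{2,1/2}(S^2)$ norms of the barred functions, and the norms of $\nu_a$ and $\xi_a$.

With $[p,q]_{ij}=p_iq_j+p_jq_i-\frac23\delta_{ij}\,p\cdot q$, the tensor $B=L\beta/2\alpha=\psi^{-6}A$ is
\[
B=\tfrac12Lb+\tfrac12[\nabla f,b]+\tfrac12e^{-f}\sum_aL\big(\eta(r_a)\xi_a\big).
\]
The last term is supported in $1\le r\le2$, so the division by a vanishing lapse has disappeared. Equations (\ref{xcts}) are equivalent to the vanishing of
\begin{equation}
\begin{aligned}
E_1&=\Delta\phi+|\nabla\phi|^2+\tfrac18e^{4\phi}|B|^2,\\
E_2&=\Delta f+|\nabla f|^2+2\nabla\phi\cdot\nabla f-e^{4\phi}|B|^2,\\
E_3&=\dv(e^{6\phi}B).
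\end{aligned} \label{E}
\end{equation}
This system is elliptic: its principal part is triangular, with positive multiples of $\Delta$, $\Delta$ and $\dv L$ on the diagonal.

Let $Y$ be the space of sources $(G_1,G_2,G_3)$ that are $O(r^{-2-\tau})$ for $r\ge1$ and satisfy, near each puncture,
\begin{equation}
(r^2G_1,r^2G_2,r^4G_3)=\bar G(n)+O(r^{1/4}),\qquad
\oint n\cdot\bar G_3\,d\Omega=0,\qquad\oint n\times\bar G_3\,d\Omega=0. \label{Y}
\end{equation}
The two integral conditions hold automatically for $E_3$. Indeed, the leading part of $A$ is symmetric, tracefree and homogeneous of degree $-3$, so its fluxes $C$ and $S$ are independent of radius. Hence
\[
\cF(U)=(E_1,E_2,E_3;\,P_a,S_a,C_a)
\]
takes values in $Y\times\mathbb R^{7N}$. It is a smooth map, being built from derivatives, products and exponentials in H\"older algebras.

For the rest of this section $N=1$, and $\cD$ is the derivative of $\cF$ at (\ref{trumpet}). Write $\delta\psi=\psi u$, $\delta W=Ww$ and $\delta A=\psi^6k$, and define $h$ by $B\cdot k=Vh$. Using $\Delta(\psi u)=\psi^5(\Delta_\gamma-V/8)u$, the homogeneous linearized equations become
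\begin{align}
\dv(\psi^6k)&=0, \label{lk}\\
(V-\Delta_\gamma)u&=\tfrac14Vh, \label{lu}\\
(V-\Delta_\gamma)(\alpha w)&=-\tfrac74\alpha V(h-4u), \label{lw}\\
L\,\delta\beta&=2\alpha\big(k+(w-7u)B\big). \label{lb}
\end{align}

\subsection{Perturbations of the cylinder}

As $r\to0$ the coefficients approach those of the cylinder $R=R_0$, on which $VR_0^2=2$ and $\alpha\propto e^{\sqrt2s}$. We need the indicial roots, that is, the $\lambda$ for which the limiting equations have a solution with $(u,w,\delta\beta/\alpha r)\propto e^{\lambda s}$. We separate into spherical harmonics $\mathcal Y$ and put $\Lambda=\ell(\ell+1)$.

\begin{lemma}
For each $\ell\ge2$, five of the ten indicial roots have $\mathrm{Re}\,\lambda>\frac14$ and five have $\mathrm{Re}\,\lambda<-\sqrt2-\frac14$.
\end{lemma}

\noindent{\it Proof.} Set $\sigma=\lambda+\sqrt2$ and $z=-\lambda\sigma$, so that $\lambda^2+\sigma^2=2-2z$. By conformal covariance we may read (\ref{lk}) and (\ref{lb}) on the unit cylinder. Divide $B$, $k$ and $\delta\beta$ by the constant $B_{ss}$, so that $B=\mathrm{diag}(1,-\frac12,-\frac12)$. Omitting the factor $e^{\lambda s}$, an even-parity perturbation has the form
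\begin{gather*}
k_{ss}=h\mathcal Y,\qquad k_{sA}=q\nabla_A\mathcal Y,\qquad
k_{AB}=-\tfrac12h\mathcal Y\,\Omega_{AB}+t(\nabla_A\nabla_B\mathcal Y)^{\rm TF},\\
\delta\beta=\alpha(a_1\mathcal Y\partial_s+a_2\nabla\mathcal Y),
\end{gather*}
where $\Omega_{AB}$ is the round metric. Equation (\ref{lk}) reads
\begin{equation}
\lambda h=\Lambda q,\qquad2\lambda q-h=(\Lambda-2)t, \label{TT}
\end{equation}
and (\ref{lb}) reads $a_2=t$, $a_1+\sigma a_2=2q$ and $2\sigma a_1+\Lambda a_2=3(h+w-7u)$. We can eliminate $q,t,a_1,a_2$ without dividing by any function of $\lambda$. What remains, together with (\ref{lu}) and (\ref{lw}), is
\begin{gather}
\big[4(z+\Lambda-1)^2-2(\Lambda+2)\big]h=-3\Lambda(\Lambda-2)(w-7u), \label{elim}\\
(\Lambda+2-\lambda^2)u=\tfrac12h,\qquad(\Lambda+2-\sigma^2)w=-\tfrac72(h-4u).\nonumber
\end{gather}
Up to a constant factor, the determinant of these three equations is
\begin{equation}
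\big[4(z+\Lambda-1)^2-2(\Lambda+2)\big]\big[(z+\Lambda+2)^2-2(\Lambda+2)\big]-21\Lambda(\Lambda-2)(z+\Lambda). \label{det}
\end{equation}
In odd parity only the shift is perturbed, and the corresponding factor is $z+\Lambda-2$.

The ten roots are thus symmetric under $\lambda\mapsto-\sqrt2-\lambda$, and it is enough to exclude the strip $-\sqrt2-\frac14\le\mathrm{Re}\,\lambda\le\frac14$. In this strip $\mathrm{Re}\,z\ge-\frac14(\frac14+\sqrt2)>-\frac5{12}$, which excludes the odd roots.

The first term of (\ref{det}) is $4\prod_{i=1}^4(z+z_i)$, where the $z_i$ are real, all are at least $3$, and the smallest, $z_1$, is less than $\Lambda$. Let $Q(z)$ be the ratio of this term to $21\Lambda(\Lambda-2)(z+\Lambda)$. If $\mathrm{Re}\,z\ge z_*>-3$, then
\[
|z+z_i|\ge z_*+z_i,\qquad\left|\frac{z+z_1}{z+\Lambda}\right|\ge\frac{z_*+z_1}{z_*+\Lambda},
\]
and so $|Q(z)|\ge Q(z_*)$. For $\Lambda=6$,
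\[
Q(z)=\frac{(z+3)(z+4)(z+7)(z+12)}{126(z+6)},\qquad Q(-\tfrac5{12})=\frac{14637673}{14587776}>1.
\]
For $\Lambda\ge12$,
\[
Q(-1)=\frac{4\Lambda^2-18\Lambda+12}{21(\Lambda-2)}\cdot\frac{\Lambda^2-3}{\Lambda(\Lambda-1)},
\]
and both factors exceed one. Hence $Q\ne1$ in the strip. \hfill$\Box$

\medskip
The exponent $\frac14$ is nearly the best possible. For $\ell=2$ we have $Q<1$ at $\lambda=0.26$, so there is a real root between $0.25$ and $0.26$.

For $\ell\le1$ there is no tensor harmonic, and (\ref{lk})--(\ref{lb}) can be solved one after another. In this order they contribute the roots
\begin{equation}
0,\ \pm1;\qquad\pm\sqrt{\Lambda+2};\qquad-\sqrt2\pm\sqrt{\Lambda+2};\qquad-\sqrt2,\ -\sqrt2\pm1. \label{low}
\end{equation}
None of these lies in $(0,\frac14]$.

At spatial infinity $\cD$ approaches $\cD_0=(\Delta,\Delta,\frac12\dv L)$. The indicial roots of $\cD_0$, for Cartesian components, are integers. For $\ell\ge2$ they are $\ell$ and $-\ell-1$, three times each, together with $\ell\pm1$, $-\ell$ and $-\ell-2$.

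\subsection{Perturbations of the trumpet}

We will use a standard fact \cite{LM,MP}. An elliptic system on $\mathbb R\times S^2$, whose coefficients and their derivatives converge exponentially to $s$-independent ones at each end, is Fredholm between exponentially weighted H\"older spaces if neither weight is the real part of an indicial root at its end. For a system of ordinary differential equations, the index is the number of admissible roots at the two ends minus the order of the system.

\begin{lemma}
For every $\tau\in(0,1)$, the operator $\cD:X\to Y\times\mathbb R^7$ is an isomorphism.
\end{lemma}

\noindent{\it Proof.} We first treat each harmonic separately.

{\it Uniqueness for $\ell\ge2$.} Since $\lambda=0$ is not a root, an element of the kernel has $u,w,k,\delta\beta/\alpha r=O(r^{1/4})$ at the puncture. At infinity the admissible roots are at most $-2$, so certainly $u,w,\delta\beta=O(1/r)$. All boundary terms below therefore vanish. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the measure $\alpha V\,dv_\gamma$.

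Multiply (\ref{lu}) by $\alpha u$ and integrate. By (\ref{V}), and because the angular gradient contributes at least $6u^2/R^2\ge3Vu^2$ on average over each sphere,
\[
\tfrac14\langle u,h\rangle=\int\alpha|\nabla u|_\gamma^2\,dv_\gamma+\tfrac12\|u\|^2\ge\tfrac72\|u\|^2.
\]
Thus $14\|u\|\le\|h\|$. Since $Vh^2\le|k|^2$ pointwise,
\begin{equation}
14\langle u,h\rangle\le\|h\|^2\le\int\alpha|k|^2\,dv_\gamma. \label{key}
\end{equation}
Next multiply (\ref{lu}) by $\alpha w$ and (\ref{lw}) by $u$, and compare the integrals. This gives $\langle w,h\rangle=-7\langle u,h-4u\rangle$. Finally contract (\ref{lb}) with $k$ and integrate. The left side gives zero by (\ref{lk}), so
\[
0=\int\alpha|k|^2\,dv_\gamma+\langle w-7u,h\rangle
=\int\alpha|k|^2\,dv_\gamma-14\langle u,h\rangle+28\|u\|^2.
\]
By (\ref{key}), $u=0$, and then $k=0$. The maximum principle applied to (\ref{lw}) gives $w=0$. Now $\delta\beta$ is a conformal Killing vector with $\ell\ge2$, and so vanishes.

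{\it Existence for $\ell\ge2$.} Since $0$ is not a root, the limiting equation with source $\bar G$ has a solution. After cutting it off and subtracting it, we are left with an ordinary differential system of order ten, with weights $r^{1/4}$ and $r^{-\tau}$. By Lemma~1 its index is $5+5-10=0$. It is injective, and hence surjective.

{\it Existence and uniqueness for $\ell\le1$.} We solve (\ref{lk})--(\ref{lb}), now with sources, in order. In the $\ell=0$ and odd $\ell=1$ sectors, (\ref{lk}) prescribes the $s$-derivative of the single component of $r^3\delta A$. This derivative is $O(r^{1/4})$ by the integral conditions in (\ref{Y}). The component therefore has a limit at the puncture, and the constants of integration are fixed by $\delta C$ and $\delta S$. In the even $\ell=1$ sector, (\ref{TT}) shows that the homogeneous solutions have $r^3\delta A\propto r^{\pm1}$. The lower sign is inadmissible at the puncture. The upper sign is the Bowen--York momentum tensor, whose coefficient is fixed by $\delta P$. In every case $\delta A=O(r^{-1-\tau})$ at infinity.

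Equation (\ref{lu}), and equation (\ref{lw}) for $\ell=1$, have one admissible root at each end and no root $0$ at the puncture. They are injective by the maximum principle, and so uniquely solvable. For $\ell=0$, (\ref{lw}) has the form $\partial_s(\alpha^2R\,\partial_sw)=\alpha^2R^3g$, where $g=\mbox{const}+O(r^{1/4})$ at the puncture and $g=O(r^{-2-\tau})$ at infinity. We must integrate first from the puncture and then from infinity. The result is $O(r^{-\tau})$ at infinity and $\delta\nu\ln r+\mbox{const}+O(r^{1/4})$ at the puncture. This determines $\delta\nu$.

For $\ell\le1$, (\ref{lb}) is a determined first-order system whose homogeneous solutions are the conformal Killing vectors. None of them decays, and integration from infinity gives the unique solution $\delta\beta=O(r^{-\tau})$. With $\delta f=w-u$, for $r\le1$ we have
\[
L(\delta\beta-\alpha b\,\delta f)=\alpha\big(2k-12uB-[\nabla\delta f,b]\big).
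\]
The bracket has a limit at the puncture, with remainder $O(r^{1/4})$. On the cylinder the conformal Killing vectors have exponents $0$ and $\pm1$, all less than $\sqrt2$. We may therefore also integrate from the puncture, and find $\delta\beta-\alpha b\,\delta f=\delta\xi+\alpha\,\delta b$ with $\delta b$ as in (\ref{ends}). This determines $\delta\xi$ and $\delta b$.

{\it Summing the harmonics.} On the subspace where the barred functions, $\delta\nu$ and $\delta\xi$ vanish, $\cD$ is a Fredholm operator into the sources with $\bar G=0$, by Lemma~1, (\ref{low}) and the fact quoted above. On the quotients it induces an elliptic operator on $S^2$, up to finitely many dimensions. So $\cD$ is Fredholm. It commutes with rotations and is injective on each harmonic, so it is injective and bounded below.

Given any source and charges, average them over the rotation group against a sequence of nonnegative polynomial approximate identities. The averages are bounded in norm and each contains finitely many harmonics. The corresponding solutions exist and are bounded in $X$. By the Arzel\`a--Ascoli theorem a subsequence converges, locally in $C^2$ and together with its data at the puncture, to a solution in $X$. \hfill$\Box$

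\section{Trumpet data for several black holes}

We can now state the main result.

\begin{theorem}
Fix $N\ge1$ and masses $m_1,\dots,m_N>0$. There is an $\epsilon>0$ such that, whenever the positions and charges satisfy
\begin{equation}
\frac1d+\sum_a\Big(|P_a|+|S_a|+\big|C_a-\tfrac{3\sqrt3}4m_a^2\big|\Big)<\epsilon, \label{small}
\end{equation}
the XCTS equations (\ref{xcts}) have a smooth solution on $\mathbb R^3\setminus\{c_1,\dots,c_N\}$ with these charges and the following properties.
\begin{enumerate}
\item Each puncture is a cylindrical end of the form (\ref{ansatz}), (\ref{ends}), and is enclosed by a marginally outer trapped surface. At infinity $\psi-1$, $\alpha-1$ and $\beta$ are $O(1/r)$. Everywhere $0<\alpha<1$.
\item The solution depends smoothly on the charges. It is unique in a ball of $X$ (with $\tau=\frac34$) about the superposed Schwarzschild trumpets, whose radius is independent of the positions.
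\item The limiting cylinder and the exponent $\nu_a$ depend only on $C_a$ and $S_a$. If $S_a=0$ the cylinder is that of Schwarzschild and $\nu_a=\sqrt2$. If $S_a\ne0$ then $\nu_a<\sqrt2$.
\end{enumerate}
\end{theorem}

The case $N=1$, $S=0$ gives the boosted trumpets sought in \cite{Baumgarte}. In the proof, constants may depend on $N$, $\tau$ and the masses, but not on the positions.

\subsection{Construction}

Take $\tau=\frac34$. Let $U_a$ be the Schwarzschild trumpet of mass $m_a$ centred at $c_a$, and let $\cD_a$ be its linearized operator. We use the cutoffs
\[
\chi_a=\eta(8r_a/d),\qquad\zeta_a=1-\sum_{a'\ne a}\eta(r_{a'}/2),\qquad\zeta=1-\sum_a\eta(r_a/2).
\]
The superposed trumpets are $U_*=\sum_a\chi_aU_a$. They solve (\ref{E}) except on the shells $d/8\le r_a\le d/4$, where the error is $O(d^{-3})$. Its norm in $Y$ is $O(d^{\tau-1})$. We claim that the derivative $\cD_*$ of $\cF$ at $U_*$ has a uniformly bounded inverse for large $d$.

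To find a right inverse, normalize the functions $\prod_{a'\ne a}\eta(r_a/r_{a'})$ to a partition of unity $\theta_a$. On the support of $\theta_a$ we have $r_a\le2r$. Given a source $G$ and charges $q_a\in\mathbb R^7$, of total norm one, Lemma~2 therefore gives uniformly bounded $H_a=\cD_a^{-1}(\theta_aG,q_a)$. The sum $H=\sum_a\zeta_aH_a$ is bounded in $X$ and has the required charges. Its error in the equations is
\[
\sum_a\big(\cD_*(\zeta_aH_a)-\zeta_a\cD_aH_a\big).
\]
The $a$th term vanishes for $r_a\le d/8$ and for $r\le2$. Elsewhere, the scale-invariant coefficients of both operators differ from those of $\cD_0$ by $O(1/r)$, and $\nabla\zeta_a$ is supported in $r\le4$. This term is thus $O(r^{-3}d^{-\tau})$, which has norm $O(d^{-\tau})$. A Neumann series gives a uniformly bounded right inverse.

Now suppose that $\cD_*H=0$ and $\|H\|_X=1$. Then $\cD_0(\zeta H)=O((1+r)^{-3-\tau})$ on $\mathbb R^3$. The Green's function of $\cD_0$ is homogeneous of degree $-1$, so convolution and Schauder estimates improve the decay to $H=O(1/r)$ for $r\ge1$, uniformly. Hence $\cD_a(\chi_aH)$, which is supported in the $a$th shell and has no charges, has norm $O(d^{\tau-1})$. By Lemma~2 so does $\chi_aH$. The remainder $(1-\sum_a\chi_a)H$ also has norm $O(d^{\tau-1})$. This contradicts $\|H\|_X=1$ for large $d$, and proves the claim.

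The second derivative of $\cF$ is uniformly bounded on the unit ball about $U_*$, because quadratic terms are $O(r^{-2-2\tau})$ for $r\ge1$. The inverse function theorem now gives a solution $U$ with property (ii), and
\begin{equation}
\|U-U_*\|_X\le\mbox{const}\,\Big(d^{-1/4}+\sum_a\big(|P_a|+|S_a|+|C_a-\tfrac{3\sqrt3}4m_a^2|\big)\Big). \label{close}
\end{equation}
It is smooth by elliptic regularity. Uniqueness shows that the construction is equivariant under Euclidean isometries. Moreover
\begin{equation}
\cD_0(\zeta U)=O\big((1+r)^{-7/2}\big), \label{far}
\end{equation}
so $U=O(1/r)$ uniformly for $r\ge1$. At infinity $\psi=1+M/2|x|+o(1/|x|)$ and $\alpha=1-M_K/|x|+o(1/|x|)$, and these expansions may be differentiated once. Here $M$ is the ADM mass and $M_K$ is the Komar mass.

The lapse is positive by construction. It is $\gamma$-subharmonic, and tends to $0$ at the punctures and to $1$ at infinity, so $\alpha<1$. In the Schwarzschild trumpet the outward null expansion is negative on $R=7m_a/4$ and positive on $R=3m_a$. By (\ref{close}) these signs persist on the same coordinate spheres. A marginally outer trapped surface lies between any two such barriers \cite{AM}. This proves (i).

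\subsection{The cylindrical ends}

The quantities $(\bar\phi_a,\nu_a,\bar f_a,\bar b_a)$ solve the leading part of (\ref{E}), which is an elliptic system on $S^2$. They determine $C_a$ and $S_a$, as we see by letting the radius in (\ref{charges}) tend to zero. A constant added to $\bar f_a$ drops out of this system, so we factor it out.

With $C_a$ and $S_a$ fixed, the linearization at the Schwarzschild cylinder is then injective. For $\ell\ge2$ this is Lemma~1. For $\ell\le1$, equations (\ref{lk})--(\ref{lb}) give in turn $k=0$, $u=0$, $w=\mbox{const}$ and $\delta\bar b=0$. An injective elliptic operator on $S^2$ is bounded below, so the nonlinear system has at most one nearby solution with given $C_a$ and $S_a$. For $S_a=0$ this must be the Schwarzschild cylinder with charge $C_a$.

For general spin, drop the index $a$ and let $\varrho=\lim_{r\to0}\frac18r^2\psi^{-8}|A|^2$. The first two equations of (\ref{xcts}) give, on the unit sphere,
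\[
\Delta\bar\phi+|\nabla\bar\phi|^2=\tfrac14-\varrho,\qquad
\Delta(\bar\phi+\bar f)+|\nabla(\bar\phi+\bar f)|^2=\tfrac14-\nu^2+7\varrho.
\]
Averaging and eliminating $\varrho$, we obtain
\begin{equation}
\nu^2=2-\frac1{4\pi}\oint\Big(7|\nabla\bar\phi|^2+|\nabla(\bar\phi+\bar f)|^2\Big)d\Omega.
\end{equation}
So $\nu\le\sqrt2$. If equality holds, then $\bar\phi$, $\bar f$ and $\varrho$ are constant. The equation for $\bar b$ is then linear, and is the one considered in Lemma~1 with $\lambda=0$ and $w-7u=0$. By (\ref{elim}) and its odd-parity counterpart, $\bar b$ has no part with $\ell\ge2$. The leading part of $A$ is thus the sum of the tensor in (\ref{trumpet}) and the Bowen--York spin tensor, for which $r^6|A|^2=6C^2+18|S\times n|^2$. This is constant only if $S=0$. The proof of Theorem~1 is complete.

\section{Binaries in circular orbit}

The conformal Killing vectors are part of the solution. We write them as
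\begin{equation}
\xi_a=-v_a-\omega_a\times y+\kappa_ay+O(|y|^2). \label{xi}
\end{equation}
Thus $v_a=-\beta(c_a)$ is the coordinate velocity of the puncture. Adding a rigid rotation to $\beta$ does not affect (\ref{xcts}). We call a binary {\it quasi-circular} if such a corotating shift vanishes at both punctures and $M_K=M$. The second condition is the usual criterion, due to Gourgoulhon, Grandcl\'ement and Bonazzola \cite{GGB}.

\begin{theorem}
Fix $m_1,m_2>0$, and let $C_a=3\sqrt3m_a^2/4$ and $c_1=-c_2=\frac12d\,e_1$. For all sufficiently large $d$ and all sufficiently small spins parallel to $e_3$, there are momenta $P_1=-P_2$, an angular velocity $\Omega>0$ and a point $c_0$ such that the solution of Theorem~1 satisfies
\[
M_K=M,\qquad\beta+\Omega\,e_3\times(x-c_0)=0\quad\mbox{at }c_1\mbox{ and }c_2.
\]
As $d\to\infty$ and the spins tend to zero, $\Omega^2d^3\to m_1+m_2$. Let $J$ be the total angular momentum about $e_3$. Under variations of $d$ and the charges that preserve $P_1=-P_2$, these binaries obey
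\begin{equation}
\delta M=\Omega\,\delta J+\sum_a\big((\omega_a-\Omega e_3)\cdot\delta S_a+\kappa_a\,\delta C_a\big). \label{law}
\end{equation}
\end{theorem}

To prove this we must relate $v_a$ and $M_K-M$ to the momenta.

\subsection{Puncture velocities}

We claim that, when $C_a=3\sqrt3m_a^2/4$,
\begin{equation}
v_a=P_a/m_a+O\big(|P_a|^2+|P_a||S_a|+d^{-3/4}\big). \label{vel}
\end{equation}

First we reduce to one black hole. Let $\hat U_a$ be the $N=1$ solution with the charges of the $a$th puncture. The configuration $\hat U_a+\chi_a(U-\hat U_a)$ has the same charges, and solves the equations up to an error $O(d^{-3})$ on the shell. Both configurations are close to $U_a$ in the weaker norm with $\tau=\frac14$. By Lemma~2, $\cF$ has a Lipschitz local inverse in that norm too. The two configurations, and in particular their vectors $\xi_a$, therefore differ by $O(d^{-3/4})$.

For $N=1$ the velocity is a smooth function of $(P,S)$. It vanishes when $P=0$, by the symmetry $y\mapsto-y$. It remains to compute its derivative in $P$ at $P=S=0$, which we denote by a prime.

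Take $S=0$, and define $\partial_t\gamma_{ij}$ and $\partial_tK_{ij}$ by the vacuum evolution equations with lapse $\alpha$ and shift $\beta+v$. By (\ref{xcts}), $\partial_tK=0$ and $\partial_t\gamma_{ij}=4u\gamma_{ij}$, where
\[
6u=\dv\beta+6(\beta+v)\cdot\nabla\phi.
\]
Put $\partial_tA=\psi^6k$. By the Bianchi identity, $(u,k)$ solves the linearized constraints. It vanishes for $P=0$, where the data are stationary. Hence $(u',k')$ solves (\ref{lk}) and (\ref{lu}) on the Schwarzschild trumpet, and by equivariance it has $\ell=1$ and even parity.

This pair is bounded at the puncture, because $\beta+v$ and its derivative in $P$ are $O(r)$ there. At infinity the evolution equations give $u'=O(r^{-7/4})$ and $k'=O(r^{-11/4})$. These conditions exclude both solutions $r^3\psi^6k'\propto r^{\pm1}$ of (\ref{lk}). So $k'=0$, and then $u'=0$ by the uniqueness already shown for (\ref{lu}).

At infinity the leading term of $\beta'$ is the Green's function of $\dv L$, with coefficient fixed by the momentum flux:
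\[
\beta'=-\frac{7P'+(n\cdot P')n}{2r}+o(1/r).
\]
Since $\phi=m/2r+O(r^{-2})$, we find $0=6u'=3n\cdot(P'-mv')/r^2+o(r^{-2})$. Thus $v'=P'/m$, which proves (\ref{vel}).

\subsection{The virial relation and the orbit}

The link between $M_K=M$ and a virial relation is known for conformally flat fluid binaries, as is a first law \cite{FUS}. We need versions that account for the cylindrical ends.

Equations (\ref{xcts}) are the Euler--Lagrange equations of
$\mathcal L=8\nabla W\cdot\nabla\psi+\psi^7|L\beta|^2/4W$. Its canonical stress tensor,
\[
T_{ij}=8(\partial_iW\partial_j\psi+\partial_i\psi\,\partial_jW)+2A_{jk}\partial_i\beta_k-\delta_{ij}\mathcal L,
\]
satisfies $\partial_jT_{ij}=0$ and $T_{ii}=-\mathcal L$. The field equations also give $\mathcal L=\dv(4\nabla(W\psi)-2A\beta)$. Therefore the vector
\[
x_iT_{ij}+4\partial_j(W\psi)-2A_{jk}\beta_k
\]
is divergence free. Its flux at infinity is $16\pi(M_K-M)$.

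On a small sphere about $c_a$, write $x=c_a+y$. The term containing $c_a$ has flux $16\pi c_a\cdot F_a$, where $F_a=\frac1{16\pi}\oint Tn\,dS$ is independent of the sphere. Of the other terms, those containing $\partial W$, $\partial\psi$ or $\mathcal L$ have flux $O(r^{\nu_a})$. The rest is $2A(y\cdot\partial\beta-\beta)=2A(v_a+O(r^2))$, by (\ref{xi}) and $\nu_a>1$. Shrinking the spheres, we obtain the exact relation
\begin{equation}
M_K-M=\sum_a(v_a\cdot P_a+c_a\cdot F_a). \label{virial}
\end{equation}
Since $T_{ij}$ has no flux at infinity, $\sum_aF_a=0$.

Now take the binary of Theorem~2, and let $1/d$, the momenta and the spins tend to zero. By (\ref{close}), the source in (\ref{far}) converges near each $c_a$ to that of the Schwarzschild trumpet $U_a$, and it has a uniformly integrable tail. The Green's representation then gives
\[
(\phi,f,b)=(\mathcal U/2,-\mathcal U,0)+o(1/d),\qquad\mathcal U=m_1/r_1+m_2/r_2,
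\]
near the sphere $r_1=d/2$, with error $o(d^{-2})$ in the first derivatives. On this sphere $T_{ij}=-4\partial_i\mathcal U\partial_j\mathcal U+2\delta_{ij}|\nabla\mathcal U|^2+o(d^{-4})$. This is a multiple of the Newtonian stress tensor, and its flux gives $F_1=-m_1m_2e_1/d^2+o(d^{-2})$.

Let $\mu=m_1m_2/(m_1+m_2)$ and $p_0^2=\mu m_1m_2/d$. Choose $P_1=-P_2=P=p_0(p_1e_1+p_2e_2)$, with $(p_1,p_2)$ in the disc of radius $\frac12$ about $(0,1)$. Since $d^{-3/4}=o(p_0)$, equations (\ref{vel}) and (\ref{virial}) show that the continuous map
\[
(p_1,p_2)\longmapsto\Big(\frac\mu{p_0}(v_1-v_2)\cdot e_1,\ \frac{d\,(M_K-M)}{m_1m_2}\Big)
\]
converges uniformly to $(p_1,\,p_1^2+p_2^2-1)$ as $d\to\infty$ and $S_a\to0$. The limit has a single zero in the disc, at $(0,1)$, and it is nondegenerate. By the stability of the Brouwer degree, our map also has a zero, which tends to $(0,1)$.

Reflection in the orbital plane shows that $v_a\cdot e_3=0$. At the zero we therefore have $v_1-v_2=\Omega d\,e_2$, with $\Omega d=(1+o(1))p_0/\mu$. This is Kepler's law. Choose $c_0$ so that $v_1=\Omega e_3\times(c_1-c_0)$. Then also $v_2=\Omega e_3\times(c_2-c_0)$, and the corotating shift vanishes at both punctures.

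\subsection{The first law}

First vary the charges at fixed positions. Equations (\ref{xcts}) give
\[
-4\dv(W\nabla\delta\psi-\delta\psi\nabla W)=\dv(\delta A\,\beta),\qquad
\dv(\psi^2\nabla\alpha)=\dv(A\beta).
\]
The vectors on the left have flux $O(r^{\nu_a})$ at the punctures, and those on the right have no flux at infinity. Integrating and using (\ref{xi}), we find for any $N$ that
\begin{align}
\delta M&=\sum_a(v_a\cdot\delta P_a+\omega_a\cdot\delta S_a+\kappa_a\delta C_a), \label{dM}\\
M_K&=2\sum_a(v_a\cdot P_a+\omega_a\cdot S_a+\kappa_aC_a). \label{smarr}
\end{align}

For a binary, rescale all lengths by a factor $\lambda$ close to one. By (\ref{close}) the rescaled solution still lies in the ball of uniqueness, so $M(\lambda d,\lambda P,\lambda^2S_a,\lambda^2C_a)=\lambda M(d,P,S_a,C_a)$. In particular $M$ is smooth in $d$. Euler's relation, with (\ref{dM}) and (\ref{smarr}), gives
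\[
d\,\frac{\partial M}{\partial d}=M-M_K+(v_1-v_2)\cdot P.
\]
For a quasi-circular binary it follows that $\partial M/\partial d=\Omega P\cdot e_2$, while $\partial M/\partial P=\Omega d\,e_2$. Since $J=d\,P\cdot e_2+(S_1+S_2)\cdot e_3$, this is (\ref{law}), and Theorem~2 is proved.

\section{Conclusion}

The time-independent Schwarzschild puncture of \cite{Where} belongs to a family of exact solutions of the XCTS equations, with any number of trumpets and with freely chosen small momenta and spins. This answers the existence question of \cite{Baumgarte}. The family includes quasi-circular binaries of the kind proposed in \cite{Where}: their punctures start with the orbital velocity, and their lapse and shift are initially at rest in the non-advective moving-puncture gauge.

The proof points to three features that a numerical construction should allow for. The shift near a puncture contains a whole conformal Killing vector, which is determined by the solution. The exponent of the lapse falls below $\sqrt2$ when the black hole spins. Finally, the coupled equations have a quadrupole mode that decays along the cylinder only about as fast as $r^{1/4}$, and a uniform grid would resolve such a mode poorly. We have not tested whether these features account for the failure reported in \cite{Baumgarte}.

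Our construction is perturbative. It gives no numerical value for $\epsilon$, does not reach close separations or large spins, and does not exclude other branches of solutions. As with all conformally flat thin-sandwich data, $\partial_t\psi$ and $\partial_tA_{ij}$ need not vanish, so some spurious radiation is to be expected. How far the family extends towards the last orbits of a binary remains open.

\end{document}
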